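# Optimal two-sample testing of quantum states up to local unitaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two multipartite quantum states that differ only by a unitary on each subsystem carry the same entanglement. We determine, up to universal constants, how many copies are needed to test whether two unknown states on $(\mathbb C^d)^{\otimes k}$ are related in this way or are $\varepsilon$-far from being so. The answer is $\Theta(d^{k+1}\sqrt{k\log k}/\varepsilon^2)$ for all $d,k\ge 2$. For two parties this is $\Theta(d^3/\varepsilon^2)$, where the available bounds were of order $d^2/\varepsilon^2$ and $d^4/\varepsilon^2$. For pure states with $d,k\ge3$ the answer is $\Theta(kd^2\log k/\varepsilon^2)$. Our test compares the volume of the local unitaries that appear to align the two states with the volume of those that appear to align one state with itself. The lower bounds come from counting local unitary invariants.

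## 1 Introduction

Local unitary equivalence is a basic notion of sameness for entangled states. It has been studied through polynomial invariants (Grassl et al., 1998), normal forms (Kraus, 2010) and, recently, invariants that can be measured on several copies (Ma and Shi, 2026; Zhang and Xie, 2026). It is also the natural way to compare two devices whose parties share no reference frames. In an experiment the density matrices are unknown, so equivalence must be decided from copies.

Explicitly, we receive $n$ copies of each of two unknown states $\rho,\sigma$ on $(\mathbb C^d)^{\otimes k}$, and we test

$$H_0:\quad \rho=(U_1\otimes\cdots\otimes U_k)\,\sigma\,(U_1\otimes\cdots\otimes U_k)^\dagger\ \text{ for some unitaries }U_1,\dots,U_k .$$

Put $D=d^k$. When the unitaries are known, the test costs $\Theta(D/\varepsilon^2)$ copies (O'Donnell and Wright, 2015; Bădescu et al., 2019). Learning both states costs $\Theta(D^2/\varepsilon^2)$ copies (O'Donnell and Wright, 2016; Haah et al., 2017). The problem with unknown unitaries belongs to the programme surveyed by Montanaro and de Wolf (2016). To our knowledge its complexity was open even for $k=2$.

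Put $L=kd^2\log k$. Our contributions are as follows.

- We give a test that uses $O(D\sqrt L/\varepsilon^2)$ copies, with no assumption on the states (Theorem 3.1).
- We prove that every test needs $\Omega(D\sqrt L/\varepsilon^2)$ copies (Theorem 3.2). The two bounds match simultaneously in $d$, $k$ and $\varepsilon$.
- We show that for pure states with $d,k\ge3$ the complexity is $\Theta(L/\varepsilon^2)$ (Theorem 3.4).

The closest earlier results are the equality test of Bădescu et al. (2019) and the tests of Harrow et al. (2017) for pure states and unitaries under a finite list of transformations. Combining these methods pays a factor of at least $L$ for the unknown unitaries. For two parties that is no better than learning the states. We show that the true price is $\sqrt L$.

Section 2 sets up the problem and the statistic. Section 3 states the results, describes the test and compares with earlier work. Section 4 lists remaining questions. Appendix A contains the proofs.

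**Notation.** We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert–Schmidt and operator norms. For positive definite matrices, $A\approx_\lambda B$ means $\lambda^{-1}B\preceq A\preceq\lambda B$. Logarithms are natural. The letters $c,C$ denote positive universal constants that may change between occurrences, and numbered constants are fixed. We always assume $d,k\ge2$, so that

$$5.5\le L\le 2D .$$

## 2 Preliminaries

Let $G=\{U_1\otimes\cdots\otimes U_k:U_i\in U(d)\}$. We write $\operatorname{vol}$ for its Haar probability measure and $g\cdot X=gXg^\dagger$.

**Definition 2.1.** The *local unitary distance* between states $\rho,\sigma$ is
$$\operatorname{dist}(\rho,\sigma)=\min_{g\in G}\|\rho-g\cdot\sigma\|_1 .$$

**Definition 2.2.** An *$\varepsilon$-test* is a measurement on $\rho^{\otimes n}\otimes\sigma^{\otimes n}$ that decides between
$$H_0:\operatorname{dist}(\rho,\sigma)=0,\qquad H_A:\operatorname{dist}(\rho,\sigma)\ge\varepsilon,$$
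with error probability at most $1/3$ for every pair satisfying either hypothesis. Let $n^*(d,k,\varepsilon)$ be the least $n$ for which an $\varepsilon$-test exists. Define $n^*_{\rm pure}(d,k,\varepsilon)$ in the same way when both states are promised to be pure.

Some familiar problems are special cases.

- **Mixedness.** For $\sigma=I/D$, the task is to test whether $\rho$ is maximally mixed. Hence $n^*=\Omega(D/\varepsilon^2)$ by O'Donnell and Wright (2015).
- **Entanglement spectra.** Two pure bipartite states are equivalent exactly when their Schmidt coefficients agree.
- **Channels.** For Choi states with $k=2$, the null says that two channels agree after unitary changes of basis at the input and the output.

### 2.1 A swap estimator

For $A\succ0$ and Hermitian $X$, define $\|X\|_A=\|A^{-1/2}XA^{-1/2}\|_2$. Then

$$\|g\cdot X\|_{g\cdot A}=\|X\|_A,\qquad A\preceq\lambda B\ \Rightarrow\ \|X\|_B\le\lambda\|X\|_A,\qquad \|X\|_1\le\|A\|_2\|X\|_A. \tag{2.1}$$

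The second relation follows from $\|X\|_A^2=\operatorname{tr}(XA^{-1}XA^{-1})$. The third is Hölder's inequality.

Fix $A\succeq I$, put $W=A^{-1/2}$, and let $\rho,\omega$ be states. A fair coin and one copy of $\rho$ or $\omega$ prepare the labelled state
$$\vartheta=\tfrac12|+\rangle\langle+|\otimes\rho+\tfrac12|-\rangle\langle-|\otimes\omega .$$
Let $\Xi=|+\rangle\langle+|-|-\rangle\langle-|$, and let $S$ be the swap on $\mathbb C^D\otimes\mathbb C^D$. For $g\in G$ put

$$K_g=|+\rangle\langle+|\otimes W+|-\rangle\langle-|\otimes Wg,\qquad \kappa_g=(K_g\otimes K_g)^\dagger(\Xi\otimes\Xi\otimes S)(K_g\otimes K_g),$$

where the two copies of $\Xi$ act on the two labels. On $m$ copies of $\vartheta$ we use the observable

$$Z_g=\frac4{m(m-1)}\sum_{i\ne j}\kappa_g^{(i,j)},\qquad\text{whose mean is}\qquad \Delta_g^2:=\|\rho-g\cdot\omega\|_A^2 .$$

This is a weighted form of the estimator of Bădescu et al. (2019). It is a quantum U-statistic (Guţă and Butucea, 2010), analogous to the maximum mean discrepancy of Gretton et al. (2012). The observables $Z_g$ for different $g$ do not commute.

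## 3 Optimal Hypothesis Testing

We first state the upper bound.

**Theorem 3.1.** *For all $d,k\ge2$ and $0<\varepsilon\le2$,*
$$n^*(d,k,\varepsilon)\le C\,\frac{d^{k+1}\sqrt{k\log k}}{\varepsilon^2}.$$

No measurement improves on this by more than a constant factor.

**Theorem 3.2.** *There is a universal $\varepsilon_0>0$ such that for all $d,k\ge2$ and $0<\varepsilon\le\varepsilon_0$,*
$$n^*(d,k,\varepsilon)\ge c\,\frac{d^{k+1}\sqrt{k\log k}}{\varepsilon^2}.$$

**Corollary 3.3.** *For $\varepsilon\le\varepsilon_0$, testing local unitary equivalence takes $\Theta(d^3/\varepsilon^2)$ copies for two qudits and $\Theta(2^k\sqrt{k\log k}/\varepsilon^2)$ copies for $k$ qubits.*

For pure states the exponential dependence on $k$ disappears, and $L$ enters linearly.

**Theorem 3.4.** *For all $d,k\ge2$ and $0<\varepsilon\le 2$ we have $n^*_{\rm pure}(d,k,\varepsilon)\le Ckd^2\log k/\varepsilon^2$. If $d,k\ge3$ and $\varepsilon\le\varepsilon_0$, then also $n^*_{\rm pure}(d,k,\varepsilon)\ge ckd^2\log k/\varepsilon^2$.*

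### 3.1 Interpretation

Informally, $L$ is the entropy of the unknown alignment. Moving each $U_i$ by about $k^{-1/2}$ changes a generic perturbation of $I/D$ by a constant fraction, so there are $e^{\Theta(L)}$ essentially different alignments. Each gives a statistic with noise of order $1/m$. The smallest of them is off by about $\sqrt L/m$, while the signal is $\varepsilon^2/D$. Balancing these gives $m\asymp D\sqrt L/\varepsilon^2$.

Two obstacles stand between this heuristic and a proof. First, large eigenvalues give the unweighted statistic heavy tails. We remove them with a weight $A\approx I+\sqrt L\,\rho$, which is cheap to learn.

Second, a fixed net of $G$ must be fine enough for every state, which would cost a logarithmic factor. We use no net in the test. The volume of apparent alignments of $\sigma$ with $\rho$ is instead compared with the volume of apparent symmetries of $\rho$. The unknown geometry of the orbit cancels in this ratio.

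### 3.2 The test

Put $r=\sqrt L$. For positive definite $A,B$ let
$$\mathcal C(B)=\{g\in G: g\cdot B\approx_{18}A\}.$$
The integer $J$ below is a universal constant fixed in the proof.

> **Algorithm 1: Two-sample test up to local unitaries**
>
> Set $\tau=2^{-J-4}\varepsilon/\sqrt D$, and let $m$ be a sufficiently large universal multiple of $r/\tau^2$. Each step uses fresh copies.
>
> 1. Using Lemma A.1, learn $A\approx_3I+r\rho$ and $B\approx_3I+r\sigma$.
> 2. Take $\omega=\sigma$, and let $\Pi_g$ be the spectral projection of $Z_g$ onto $(-\infty,2\tau^2]$. Measure the observable $M=\int_{\mathcal C(B)}\Pi_g\,dg$ on $\vartheta^{\otimes m}$. Call the outcome $Y$.
> 3. Repeat step 2 with $\omega=\rho$ and with $\mathcal C(A)$ in place of $\mathcal C(B)$. Call the outcome $Y'$.
> 4. Accept $H_0$ if and only if $Y\ge e^{-(J-2)L}\,Y'$.

The algorithm uses $O(Dr+m)=O(D\sqrt L/\varepsilon^2)$ copies. We make no claim about its running time.

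### 3.3 Relation to previous results

Harrow et al. (2017) proved the quantum OR bound. With it they tested membership in a finite set $\mathcal P$ of pure states using $O(\log|\mathcal P|/\varepsilon^2)$ copies. Applied to a net of $G$, their method gives $O(kd^2\log(k/\varepsilon)/\varepsilon^2)$ copies for pure states. Theorem 3.4 removes the factor $\log(1/\varepsilon)$ and adds a matching lower bound.

For mixed states, one can amplify the test of Bădescu et al. (2019) by repetition and then apply the OR bound. Together with tomography, this leaves $n^*$ between
$$\Omega(D/\varepsilon^2)\qquad\text{and}\qquad O\big(\min\{D^2,\ Dkd^2\log(D/\varepsilon)\}/\varepsilon^2\big).$$
For $k=2$, Theorems 3.1 and 3.2 improve both ends by a factor of order $d$.

Lockhart and González Guillén (2017) and Gheorghiu et al. (2026) study the computational complexity of state isomorphism under group actions. Dasgupta et al. (2026) give concentration bounds for general quantum U-statistics. Our Lemma A.2 exploits the special algebra of the swap and is proved from scratch.

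Several ingredients are borrowed. Measuring an average of projections is the idea behind the OR bound (Harrow et al., 2017; Bădescu and O'Donnell, 2021). The weight $A$ plays the role of flattening in classical distribution testing (Diakonikolas and Kane, 2016). It is learned by the reduction of Pelecanos et al. (2025), whose later work (2026) also develops relative-error tomography. Our packing bound is Dudley's (1978) random separation argument combined with Warren's (1968) theorem. Invariant theory and purifications have been used for testing lower bounds by She and Yuen (2022) and Chen et al. (2024).

## 4 Discussion

Testing equivalence up to local unitaries is strictly harder than testing equality and strictly easier than tomography. The upper bound uses little about $G$: it needs a polynomial parametrization, whose degree and number of variables determine $L$, and the inequality $L\le2D$.

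Our results do not cover $k=1$, where the problem is to compare spectra; see Fanizza et al. (2026) and Pelecanos et al. (2026) for recent bounds on spectrum estimation. We also leave open the cases of very unequal local dimensions, of one known state, and of pure states of qubits. It would be interesting to know whether an efficient test attains the optimal number of copies.

## Appendix A. Proofs of Main Results

We first state five lemmas and deduce the theorems. The lemmas are proved in Sections A.1–A.5.

**Lemma A.1.** *For $r\ge1$, there is a measurement on $O(Dr)$ copies of $\rho$ that returns a matrix $A\succeq I$ satisfying $A\approx_3I+r\rho$ with probability at least $0.99$.*

**Lemma A.2.** *Let $r=\sqrt L$ and $m\ge r^3$. Suppose $A\succeq I$, $r\rho\preceq54A$ and $r\,g\cdot\omega\preceq54A$. Then for every $s\ge1$, the outcome of measuring $Z_g$ on $\vartheta^{\otimes m}$ satisfies*
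$$\mathbb P\Big(|Z_g-\Delta_g^2|>\tfrac12\Delta_g^2+C_2s^2\frac rm\Big)\le e^{-sL},$$
*where $C_2\ge1$ is universal.*

**Lemma A.3.** *Let $A,B\succ0$, let $\rho,\omega$ be states, and let $\tau>0$. Put*
$$\mathcal B=\{h\in G:\|\rho-h\cdot\rho\|_A\le\tau\},\qquad v=\operatorname{vol}(\mathcal B)>0 .$$
*There is a universal $C_1\ge1$ such that for every integer $j\ge0$,*
$$\operatorname{vol}\{g\in\mathcal C(B):\Delta_g\le2^{j+1}\tau\}\le e^{C_1(j+1)L}\,v .$$

For the lower bounds, let $\psi,\phi$ be independent Haar random unit vectors in $\mathbb C^D\otimes\mathbb C^R$. Let $u$ be an independent Haar random element of $\widehat G=G\otimes U(R)$. Identifying unit vectors with their projections, define
$$\omega_0=\mathbb E\,\psi^{\otimes n}\otimes(u\psi)^{\otimes n},\qquad \omega_1=\mathbb E\,\psi^{\otimes n}\otimes\phi^{\otimes n}.$$

**Lemma A.4.** *There is a universal $c_0>0$ such that $\|\omega_0-\omega_1\|_1\le0.1$ in each of the following cases:*

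1. *$n\le c_0R\sqrt L$;*
2. *$R=1$, $k\ge4$ and $n\le c_0L$.*

**Lemma A.5.** *There is a universal $D_0$ such that the following hold for $D\ge D_0$, each with probability at least $0.9$.*

1. *If $R\ge CD$, the reduced states $\rho,\sigma$ of $\psi,\phi$ on $\mathbb C^D$ satisfy $\operatorname{dist}(\rho,\sigma)\ge c\sqrt{D/R}$.*
2. *If $R=1$ and $k\ge3$, then $\sup_{g\in G}|\langle\psi,g\phi\rangle|\le1/2$.*

**Proof of Theorem 3.1.** Set
$$a=C_1+1,\qquad J=\lceil2C_1\rceil+4,\qquad m=\lceil2C_2a^2r/\tau^2\rceil .$$
Since $r^2\le2D$, we have $m\ge r^3$ and $r\tau\le1/6$.

Condition on the success of step 1, which has probability at least $0.98$. For $g\in\mathcal C(B)$ we have $r\,g\cdot\sigma\preceq3g\cdot B\preceq54A$. So Lemma A.2 applies to every $g$ in step 2, and likewise in step 3. Define $\mathcal B$ and $v$ as in Lemma A.3. They are the same in both steps.

*Upper estimates.* Suppose $2^j\tau<\Delta_g\le2^{j+1}\tau$ with $j\ge2$. Apply Lemma A.2 with $s=a(j+1)$. Since
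$$\tfrac12\Delta_g^2-C_2s^2r/m\ge\tfrac12\big(4^j-(j+1)^2\big)\tau^2>2\tau^2,$$
we get $\operatorname{tr}(\Pi_g\vartheta^{\otimes m})\le e^{-a(j+1)L}$. By Lemma A.3, these $g$ contribute at most $e^{-(j+1)L}v$ to the expected outcome. The $g$ with $\Delta_g\le4\tau$ contribute at most $e^{2C_1L}v$. Therefore
$$\mathbb EY'\le2e^{2C_1L}v. \tag{A.1}$$

Next, $\|A\|_2\le3(\sqrt D+r)\le8\sqrt D$. Under $H_A$, (2.1) therefore gives $\Delta_g\ge\varepsilon/(8\sqrt D)>2^J\tau$ for every $g$ in step 2. Hence under $H_A$,
$$\mathbb EY\le\sum_{j\ge J}e^{-(j+1)L}v\le e^{-JL}v. \tag{A.2}$$

*Lower estimates.* Suppose $\rho=g_0\cdot\sigma$, and let $h\in\mathcal B$. Then
$$\pm r(\rho-h\cdot\rho)\preceq r\tau A\preceq\tfrac12(I+r\rho),$$
so $h\cdot(I+r\rho)\approx_2I+r\rho$. It follows that $hg_0\cdot B\approx_{18}A$. Thus $\mathcal Bg_0\subseteq\mathcal C(B)$, and $\Delta_g\le\tau$ on $\mathcal Bg_0$.

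For such $g$, Lemma A.2 with $s=a\ge2$ gives $\operatorname{tr}(\Pi_g\vartheta^{\otimes m})\ge1-10^{-4}$. Put $\overline\Pi=v^{-1}\int_{\mathcal Bg_0}\Pi_g\,dg$. Then
$$0\preceq\overline\Pi\preceq I,\qquad M\succeq v\overline\Pi,\qquad \operatorname{tr}(\overline\Pi\vartheta^{\otimes m})\ge1-10^{-4}.$$

Let $F$ be the spectral projection of $M$ onto $[0,v/100)$, so that $F\overline\Pi F\preceq F/100$. For a purification $\xi$ of $\vartheta^{\otimes m}$,
$$\|F\xi\|^2=\langle\xi,\overline\Pi F\xi\rangle+\langle(I-\overline\Pi)\xi,F\xi\rangle\le\big(\tfrac1{10}+\tfrac1{100}\big)\|F\xi\| .$$
So under $H_0$ we have $\mathbb P(Y<v/100)\le0.02$. The same argument with $g_0=I$ gives $\mathbb P(Y'<v/100)\le0.02$ under either hypothesis.

*Conclusion.* Under $H_0$, (A.1) and Markov's inequality show that with probability at least $0.96$,
$$Y\ge v/100,\qquad Y'\le100e^{2C_1L}v .$$
Under $H_A$, (A.2) shows that with probability at least $0.96$,
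$$Y\le50e^{-JL}v,\qquad Y'\ge v/100 .$$
Since $e^{2L}>10^4$ and $J-2\ge2C_1+2$, step 4 accepts in the first case and rejects in the second. ∎

**Proof of Theorem 3.2.** Suppose $D\ge D_0$, and take $R=\lfloor cD/\varepsilon^2\rfloor$ with $c$ small. For $\varepsilon\le\varepsilon_0$, Lemma A.5(1) shows that the reduced states of $\psi,\phi$ satisfy $H_A$ with probability at least $0.9$. The reduced states of $\psi,u\psi$ always satisfy $H_0$.

An $\varepsilon$-test, applied after discarding the factors $\mathbb C^R$, therefore accepts $\omega_0$ with probability at least $2/3$. It accepts $\omega_1$ with probability at most $1/3+0.1$. By Lemma A.4(1), this forces $n>c_0R\sqrt L\ge cD\sqrt L/\varepsilon^2$.

Only finitely many pairs $(d,k)$ have $D<D_0$. For these, take $\varepsilon_0\le1/D_0$. A test must distinguish $I/D$ from $I/D+\frac\varepsilon2(|1\rangle\langle1|-|2\rangle\langle2|)$. These commuting states have relative entropy $O(\varepsilon^2)$, so $\Omega(1/\varepsilon^2)$ copies are needed. ∎

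Corollary 3.3 is immediate from the two theorems.

**Proof of Theorem 3.4.** *Upper bound.* Take $A=B=I$, so that $\mathcal C(B)=G$. Redefine $Z_g$ as four times the fraction of failures in $m$ swap tests between $\rho$ and $g\cdot\omega$. For pure states each test fails with probability $\Delta_g^2/4$. Bernstein's inequality then gives the conclusion of Lemma A.2 with $L/m$ in place of $r/m$.

Under $H_A$ we have $\Delta_g\ge\varepsilon/\sqrt2$. The proof of Theorem 3.1 therefore applies with $\tau=2^{-J-1}\varepsilon$ and $m=O(L/\tau^2)$.

*Lower bound.* Write $\mathbb C^d=\mathbb C|0\rangle\oplus\mathbb C^{d-1}$. Let $G',D',L'$ be the objects for local dimension $d-1\ge2$, so that $L'\ge4L/9$. Let $\phi$ be Haar random in $(\mathbb C^{d-1})^{\otimes k}$. Let $\phi'$ be either $g\phi$ for Haar random $g\in G'$, or an independent Haar random vector.

With $cL'$ copies of each vector, the two cases differ by at most $0.1$ in trace norm. For $k\ge4$ this is Lemma A.4(2). For $k=3$ it is Lemma A.4(1) with two parties and $R=d-1$.

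Put $\gamma=4\varepsilon<1/16$ and $z=|0\rangle^{\otimes k}$, and define
$$\chi=\sqrt{1-\gamma^2}\,z+\gamma\phi,\qquad\chi'=\sqrt{1-\gamma^2}\,z+\gamma\phi' .$$
In the first case $\chi$ and $\chi'$ are equivalent.

In the second case, assume $D'\ge D_0$ and the event of Lemma A.5(2). Suppose that $\|\chi-g\chi'\|\le\gamma/4$ for some $g=\bigotimes U_i\in G$. Then $\|z-gz\|\le4\gamma$, so $1-|\langle0|U_i|0\rangle|^2\le16\gamma^2$ for every $i$. If $Q$ projects onto $(\mathbb C^{d-1})^{\otimes k}$, it follows that $\|Qgz\|\le(4\gamma)^3$.

The operator $QgQ$ is a tensor product of contractions, and hence a convex combination of elements of $G'$. Thus
$$|\langle\phi,g\chi'\rangle|\le64\gamma^3+\gamma/2<3\gamma/4 .$$
But $\langle\phi,\chi\rangle=\gamma$, which contradicts $\|\chi-g\chi'\|\le\gamma/4$. Since $G$ contains all phases, we conclude that $\operatorname{dist}(\chi,\chi')\ge\gamma/4=\varepsilon$.

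Both joint laws of $(\phi,\phi')$ are invariant under independent changes of phase. After averaging over the phase, $\chi^{\otimes n}$ becomes a mixture of fixed isometric images of $\phi^{\otimes t}$, with $t\sim\operatorname{Bin}(n,\gamma^2)$. It can therefore be prepared from $\lfloor100\gamma^2n\rfloor$ copies of $\phi$, except with probability $0.01$. The same holds for $\chi'$.

An $\varepsilon$-test thus separates the two cases with advantage at least $2/3-1/3-0.1-0.04>0.05$. This forces $100\gamma^2n\ge cL'$.

For the finitely many pairs with $D'<D_0$, compare $z$ with $\sqrt{1-\gamma^2}\,z+\gamma|1\rangle^{\otimes k}$. The latter has fidelity $1-\gamma^2$ with $z$ and at most $1-\gamma^2$ with any product state. So $\Omega(1/\varepsilon^2)$ copies are needed. ∎

### A.1 Proof of the tomography bound (Lemma A.1)

We use the random purification channel of Tang et al. (2025), as stated by Pelecanos et al. (2025). It maps $\rho^{\otimes t}$ to $\mathbb E\,\psi^{\otimes t}$, where $\psi\in\mathbb C^D\otimes\mathbb C^D$ is a uniformly random purification of $\rho$. Regard $\psi$ as a $D\times D$ matrix $\Psi$ with $\Psi\Psi^\dagger=\rho$.

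Apply Hayashi's (1998) measurement. Its outcome $u$ has density proportional to $|\langle u,\psi\rangle|^{2t}$ on the unit sphere. Up to a phase, the matrix of $u$ is
$$U=\sqrt b\,\Psi+\sqrt{1-b}\,V,$$
where $b\sim\operatorname{Beta}(t+1,D^2-1)$ and $V$ is an independent uniform unit vector orthogonal to $\Psi$. Output $A=I+r\widehat\rho$, where $\widehat\rho=\frac{t+D^2}{t}UU^\dagger$. Then
$$\widehat\rho=(\alpha\Psi+E)(\alpha\Psi+E)^\dagger,\qquad \alpha^2=\frac{b(t+D^2)}t,\qquad \|E\|^2=\frac{(1-b)(t+D^2)}t\|V\|^2 .$$

The variable $\alpha^2$ has mean $1+1/t$ and variance $O(1/t)$. The matrix $V$ is the normalized projection of a complex Gaussian matrix onto $\Psi^\perp$. That projection has expected squared operator norm $O(D)$ and expected squared Hilbert–Schmidt norm $D^2-1$, and the latter norm is independent of $V$. Hence $\mathbb E\|V\|^2\le C/D$, and so $\mathbb E\|E\|^2\le CD/t$.

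For $t=\lceil CDr\rceil$, with probability at least $0.99$ we have $|\alpha^2-1|\le0.1$ and $\|E\|^2\le1/(4r)$. The inequalities
$$\widehat\rho\preceq2\alpha^2\rho+2\|E\|^2I,\qquad\alpha^2\rho\preceq2\widehat\rho+2\|E\|^2I$$
then give $A\approx_3I+r\rho$. ∎

### A.2 Proof of the concentration bound (Lemma A.2)

We bound a high moment of $Z_g$ by an operator norm on vectors that differ from the input state in few tensor factors.

*One-copy estimates.* Drop the subscript $g$, and put
$$\mu=\tfrac12W(\rho+g\cdot\omega)W,\qquad\delta=\tfrac12W(\rho-g\cdot\omega)W,\qquad\eta=\|\delta\|_2=\Delta_g/2,\qquad\theta=54/r .$$
Then $\|\delta\|\le\|\mu\|\le\min(\theta,1)$ and $\eta\le1$.

For a matrix $X$ let $x(X)=K^\dagger(\Xi\otimes X)K$. Since $K$ is a contraction, $\|x(X)\|\le\|X\|$. Direct calculation gives
$$\operatorname{tr}\big(\vartheta\,x(X)\big)=\operatorname{tr}(\delta X),\qquad\operatorname{tr}\big(\vartheta\,x(X)x(X')\big)=\operatorname{tr}(\mu XW^2X'). \tag{A.3}$$

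Let $(E_\alpha)$ be an orthonormal basis of Hermitian matrices, so that $S=\sum_\alpha E_\alpha\otimes E_\alpha$. Put $x_\alpha=x(E_\alpha)$, $\delta_\alpha=\operatorname{tr}(\delta E_\alpha)$ and $\tilde x_\alpha=x_\alpha-\delta_\alpha$. Then
$$\kappa=\sum_\alpha x_\alpha\otimes x_\alpha=\eta^2+y\otimes I+I\otimes y+\tilde\kappa,\qquad y=x(\delta)-\eta^2,\qquad\tilde\kappa=\sum_\alpha\tilde x_\alpha\otimes\tilde x_\alpha .$$
We have $\|\kappa\|\le1$ and $\|y\|\le2\eta$, and hence $\|\tilde\kappa\|\le6$.

Let $\Omega$ purify $\vartheta$, and put $P=|\Omega\rangle\langle\Omega|$ and $Q=I-P$. Define $e_\alpha=\tilde x_\alpha\Omega$, which is orthogonal to $\Omega$, and the Gram matrix $\Gamma_{\alpha\beta}=\langle e_\alpha,e_\beta\rangle$. By (A.3),
$$0\preceq\Gamma\preceq\theta I,\qquad\|y\Omega\|^2\le\theta\eta^2 .$$

We also claim that
$$\Big\|\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\,\tilde x_\alpha\otimes\tilde x_\beta\Big\|\le5\theta. \tag{A.4}$$
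Indeed, $\Gamma_{\alpha\beta}=\operatorname{tr}(\mu E_\alpha W^2E_\beta)-\delta_\alpha\delta_\beta$. Moreover,
$$\sum_{\alpha,\beta}\operatorname{tr}(\mu E_\alpha W^2E_\beta)\,E_\alpha\otimes E_\beta=\operatorname{tr}_3\big(\mu_3S_{13}W_3^2S_{23}\big)=W_1^2S_{12}\,\mu_1,$$
which has norm at most $\theta$. Hence $\|\sum\Gamma_{\alpha\beta}x_\alpha\otimes x_\beta\|\le\theta+\|\delta\|^2\le2\theta$. Centering the two factors adds three terms, each of norm at most $\|\Gamma\|\eta\le\theta$. This proves (A.4).

*Few excitations.* Let $p=2\lceil sL\rceil$. Let $\mathcal F_p$ be the spectral subspace on which $\sum_iQ_i\le p$. For a unit vector $\xi\in\mathcal F_p$,
$$\sum_i\|Q_i\xi\|^2\le p,\qquad\sum_i\|Q_i\xi\|\le\sqrt{mp},\qquad\sum_{i\ne j}\|Q_iQ_j\xi\|^2\le p^2. \tag{A.5}$$

Consider
$$T=\tfrac14Z_g-\eta^2=\frac2m\sum_iy_i+\frac1{m(m-1)}\sum_{i\ne j}\tilde\kappa_{ij},$$
and let $\Lambda$ be the norm of its compression to $\mathcal F_p$. Each application of $T$ raises $\sum_iQ_i$ by at most two. So $\|T^{p/2}\Omega^{\otimes m}\|\le\Lambda^{p/2}$, and Markov's inequality gives
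$$\mathbb P(|T|>e\Lambda)\le e^{-p}. \tag{A.6}$$

To bound $\Lambda$, fix unit vectors $\xi,\varphi\in\mathcal F_p$. Since $PyP=0$, (A.5) gives
$$\Big|\Big\langle\xi,\sum_iy_i\varphi\Big\rangle\Big|\le2\eta\sqrt{\theta mp}+2\eta p .$$

For the quadratic part, write
$$\tilde x_\alpha=u_\alpha+u_\alpha^\dagger+w_\alpha,\qquad u_\alpha=|e_\alpha\rangle\langle\Omega|,\qquad w_\alpha=Q\tilde x_\alpha Q .$$
This splits $\tilde\kappa$ into nine blocks, each of norm at most $6$. Up to adjoints and exchanging the two factors, there are four types. For each type we bound the matrix element between $\xi$ and $\varphi$ of the sum over $i\ne j$.

*(i) The block $\sum_\alpha w_\alpha\otimes w_\alpha$.* By (A.5), the bound is $6p^2$.

*(ii) The block $\sum_\alpha u_\alpha\otimes u_\alpha^\dagger$.* Its norm is $\|\Gamma\|\le\theta$. The $(i,j)$ term is thus at most $\theta\|Q_i\xi\|\|Q_j\varphi\|$, and the bound is $\theta mp$.

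*(iii) The block $\sum_\alpha w_\alpha\otimes u_\alpha$.* Put $T_j=\sum_{i\ne j}\sum_\alpha w_\alpha^{(i)}u_\alpha^{(j)}$. Since $T_j=Q_jT_j$,
$$\Big|\sum_j\langle\xi,T_j\varphi\rangle\Big|\le\sqrt p\,\Big(\sum_j\|T_j\varphi\|^2\Big)^{1/2}. \tag{A.7}$$
Now
$$T_j^\dagger T_j=P_j\sum_{i,l\ne j}\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\,w_\alpha^{(i)}w_\beta^{(l)} .$$
The terms with $i=l$ contribute at most $36p$ to $\|T_j\varphi\|^2$. By (A.4) and (A.5), the others contribute at most $5\theta p^2$. The bound is $\sqrt{mp\,(36p+5\theta p^2)}$.

*(iv) The block $\sum_\alpha u_\alpha\otimes u_\alpha$.* Use (A.7) with $T_j=\sum_{i\ne j}\sum_\alpha u_\alpha^{(i)}u_\alpha^{(j)}$. The terms with $i=l$ in $\|T_j\varphi\|^2$ contribute at most $36m$. The operator $\sum\Gamma_{\alpha\beta}u_\alpha^\dagger\otimes u_\beta$ has norm at most $\theta^2$, so the others contribute at most $\theta^2mp$, as in (ii). The bound is $m\sqrt{p\,(36+\theta^2p)}$.

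Collecting these estimates,
$$\Lambda\le C\Big(\eta\sqrt{\frac{\theta p}m}+\frac{\eta p}m+\frac{\sqrt p}m+\frac{\theta p}m+\frac p{m^{3/2}}+\frac{\sqrt\theta\,p^{3/2}}{m^{3/2}}+\frac{p^2}{m^2}\Big).$$
We have $p\le4sr^2$, $\theta=54/r$ and $m\ge r^3$. So each of the last five terms is $O(s^2r/m)$. Applying the arithmetic–geometric mean inequality to the first two gives
$$e\Lambda\le\tfrac12\eta^2+Cs^2r/m .$$
The lemma follows from (A.6). ∎

### A.3 Proof of the volume bound (Lemma A.3)

*A packing bound.* The map $h\mapsto A^{-1/2}(h\cdot\rho-\rho)A^{-1/2}$ is a polynomial of degree $2k$ in the $q=2kd^2$ real coordinates of $U_1,\dots,U_k$. Suppose $f_1,\dots,f_N$ are values of this map with
$$\|f_i\|_2\le t,\qquad\|f_i-f_j\|_2\ge t/\lambda\quad(i\ne j),$$
where $\lambda\ge1$. We claim that
$$N\le(550k\lambda)^{2q}. \tag{A.8}$$

The vectors $(f_i,t)$ and $(f_j,t)$ have length at most $\sqrt2\,t$ and span a parallelogram of area at least $t^2/\lambda$. So the angle between them is at least $1/(2\lambda)$. A random Gaussian linear functional therefore gives them different signs with probability at least $1/(2\pi\lambda)$.

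By a union bound, some $\ell=\max\{q,\lceil4\pi\lambda\log N\rceil\}$ functionals give the $N$ points distinct patterns of nonzero signs. Warren's (1968) theorem states that $\ell\ge q$ real polynomials of degree at most $2k$ in $q$ variables have at most $(8ek\ell/q)^q$ such patterns.

Put $x=q^{-1}\log N$. Then $\ell\le4\pi\lambda q(1+x)$, and so
$$e^x\le32\pi ek\lambda(1+x)\le64\pi ek\lambda\,e^{x/2}.$$
This proves (A.8).

*Volumes.* Let $\mathcal T$ be the set in the lemma. We may assume that it contains some $g_0$. For $g\in\mathcal T$ put $h=gg_0^{-1}$. Then $h\cdot A\approx_{18}g\cdot B\approx_{18}A$, so $h\cdot A\approx_{324}A$. By (2.1),
$$\|\rho-h\cdot\rho\|_A\le\|\rho-g\cdot\omega\|_A+\|h\cdot(g_0\cdot\omega-\rho)\|_A\le325\cdot2^{j+1}\tau .$$

Choose a maximal family $h_1,\dots,h_N\in\mathcal Tg_0^{-1}$ such that the points $h_i\cdot\rho$ are more than $\tau/324$ apart in $\|\cdot\|_A$. By (A.8),
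$$N\le(Ck2^j)^{4kd^2}\le e^{C_1(j+1)L}.$$
By maximality, each $h\in\mathcal Tg_0^{-1}$ has an index $i$ with
$$\|h_i^{-1}h\cdot\rho-\rho\|_A=\|h\cdot\rho-h_i\cdot\rho\|_{h_i\cdot A}\le324\,\|h\cdot\rho-h_i\cdot\rho\|_A\le\tau .$$
Hence $\mathcal Tg_0^{-1}\subseteq\bigcup_ih_i\mathcal B$, and $\operatorname{vol}(\mathcal T)\le Nv$. ∎

### A.4 Proof of the indistinguishability bound (Lemma A.4)

*Step 1: a trace estimate.* We show that for Haar random $g\in G$ and $0\le\lambda<1/1100$,
$$\mathbb E\exp\big(\lambda L\,|\operatorname{tr}g|/D\big)\le(1-1100\lambda)^{-1}. \tag{A.9}$$

For Haar random $U\in U(d)$ put $\nu_j=\mathbb E|\operatorname{tr}U/d|^{2j}$. By independence and Cauchy–Schwarz, the left side of (A.9) is at most
$$\sum_{j\ge0}\frac{(\lambda L)^j}{j!}\,\nu_j^{k/2}.$$
It suffices to bound the $j$th term by $(1100\lambda)^j$.

Suppose first that $1\le j\le d^2$. By Schur–Weyl duality, $\mathbb E|\operatorname{tr}U|^{2j}\le j!$. Hence
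$$\nu_j\le j!/d^{2j}\le\big((j+1)/(2d^2)\big)^j\le(5/8)^j .$$
The $j$th term is therefore at most $\big(\lambda k\log k\,(5/8)^{k/2-1}\big)^j\le(5\lambda)^j$.

Suppose next that $j=yd^2$ with $y>1$. Put $\zeta_i=1-|U_{ii}|^2$ for $i\le d/2$. Given the earlier columns, column $i$ is uniform on the unit sphere of a subspace of dimension $d-i+1$. So conditionally $\mathbb P(\zeta_i\le t)\le t^{d/2}$ for all $t\ge0$. The conditional expectation of $e^{-j\zeta_i/d}$ is thus at most
$$(d/j)^{d/2}\int_0^\infty t^{d/2}e^{-t}\,dt\le(2y)^{-d/2}.$$
Since $|\operatorname{tr}U|/d\le1-\sum_{i\le d/2}\zeta_i/(2d)$, we obtain
$$\nu_j\le(2y)^{-(d/2)\lfloor d/2\rfloor}\le(2y)^{-d^2/6}.$$

Put $b=k\log k/400$. Using $j!\ge(j/e)^j$, the $j$th term is at most
$$(400e\lambda)^j\exp\Big(d^2\Big[y\log\frac by-\frac k{12}\log(2y)\Big]\Big).$$
The bracket is nonpositive. If $y\ge\sqrt k$, then $y\log(b/y)\le b/e\le\frac k{24}\log k$. If $y<\sqrt k$, then $y\log(b/y)\le\sqrt{by}\le k/20\le\frac k{12}\log2$. This proves (A.9).

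*Step 2: reduction to invariants.* Let $N=DR$ and $\mathcal D=\binom{N+n-1}n$. The state $\omega_1$ is maximally mixed on $\operatorname{Sym}^n(\mathbb C^N)^{\otimes2}$, and this space supports $\omega_0$. Put $k_n(\psi,\phi)=\mathcal D|\langle\psi,\phi\rangle|^{2n}$. By Cauchy–Schwarz,
$$1+\|\omega_0-\omega_1\|_1^2\le\mathcal D^2\operatorname{tr}\omega_0^2=\mathbb E\big[k_n(\psi,\phi)\,k_n(\psi,u\phi)\big].$$

The space $L^2(\mathbb{CP}^{N-1})$ is the direct sum of inequivalent irreducible $U(N)$-modules $\mathcal H_j$, the harmonic polynomials of bidegree $(j,j)$. The integral operator with kernel $k_n$, which is the Berezin transform, acts on $\mathcal H_j$ as a scalar $\beta_j$. It vanishes for $j>n$. Applying it to $(\phi_1\bar\phi_2)^j$ gives, for $j\le n$,
$$\beta_j=\frac{n!\,(N+n-1)!}{(n-j)!\,(N+n+j-1)!}\le x^j,\qquad x:=n/N .$$

Averaging the character of $\mathcal H_j$ over $u$ now yields
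$$1+\|\omega_0-\omega_1\|_1^2\le\sum_j\beta_j^2\dim\mathcal H_j^{\widehat G}\le\sum_{j\ge0}x^{2j}I_j, \tag{A.10}$$
where $I_j$ is the dimension of the space of $\widehat G$-invariant polynomials of bidegree $(j,j)$. In both cases of the lemma, $x\le1/2$ if $c_0$ is small.

*Step 3: case 1.* By the first fundamental theorem for $U(R)$, a $U(R)$-invariant polynomial of bidegree $(j,j)$ is a homogeneous polynomial of degree $j$ in the reduced state. Hence $I_j\le\dim\operatorname{Sym}^j(\mathbb C^{D\times D})^G$. Molien's formula bounds the right side of (A.10) by
$$\mathbb E\det(I-x^2g\otimes\bar g)^{-1}=\mathbb E\exp\Big(\sum_{\ell\ge1}\frac{x^{2\ell}|\operatorname{tr}g^\ell|^2}\ell\Big)\le e^{x^4D^2}\,\mathbb Ee^{x^2|\operatorname{tr}g|^2}.$$
If $n\le c_0R\sqrt L$, then $x^4D^2\le4c_0^4$ and $x^2|\operatorname{tr}g|^2\le c_0^2L|\operatorname{tr}g|/D$. By (A.9), the bound is at most $1.01$ when $c_0$ is small.

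*Step 4: case 2.* For $R=1$ we have $I_j=\mathbb E|h_j(g)|^2$, where $h_j$ is the character of $\operatorname{Sym}^j\mathbb C^D$. Its generating function is $\sum_jx^jh_j(g)=\exp(\sum_\ell x^\ell\operatorname{tr}g^\ell/\ell)$. Therefore
$$\sum_jx^{2j}I_j\le\mathbb E\Big(\sum_jx^j|h_j(g)|\Big)^2\le e^{2x^2D}\,\mathbb Ee^{2x|\operatorname{tr}g|}.$$
For $k\ge4$ we have $L^2\le40D$. So if $n\le c_0L$, then $2x^2D\le80c_0^2$ and $2x\le2c_0L/D$. By (A.9), the bound is again at most $1.01$ when $c_0$ is small. ∎

### A.5 Proof of the separation bound (Lemma A.5)

By the volumetric bound applied to each factor, for fixed $0<\zeta\le1$ the group $G$ has a $\zeta$-net in operator norm of size at most $(3k/\zeta)^{2kd^2}\le e^{C_\zeta L}$.

*Part 1.* We may write $\rho=XX^\dagger/\operatorname{tr}XX^\dagger$, where $X$ is a $D\times R$ standard complex Gaussian matrix. With probability at least $1-2e^{-D}$, we have $\|XX^\dagger/R-I\|\le C\sqrt{D/R}$ (Vershynin, 2018, Section 4.6). The same applies to $\sigma$.

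Put $T=\sigma-I/D$. For $R\ge CD$, it follows that with probability at least $1-4e^{-D}$,
$$\operatorname{tr}XX^\dagger\ge DR/2,\qquad\|\rho-I/D\|\le\frac{C_3}{\sqrt{DR}},\qquad\|T\|\le\frac{C_3}{\sqrt{DR}},$$
where $C_3\ge1$ is universal.

The purity $\operatorname{tr}\sigma^2$ has mean $(D+R)/(DR+1)$ and variance
$$\frac{2(D^2-1)(R^2-1)}{(DR+1)^2(DR+2)(DR+3)}$$
(Scott and Caves, 2003). So $\|T\|_2^2$ has mean at least $3/(4R)$ and variance at most $2/(DR)^2$. By Chebyshev's inequality, $\|T\|_2^2\ge1/(2R)$ except with probability $32/D^2$.

Fix $T$ satisfying these bounds, and fix $g$. Since $\operatorname{tr}T=0$, the variable $\operatorname{tr}(XX^\dagger\,g\cdot T)$ is a centered linear combination of independent exponential variables. Its coefficients are the eigenvalues of $T$, each repeated $R$ times. Bernstein's inequality gives
$$\mathbb P\big(|\operatorname{tr}(XX^\dagger\,g\cdot T)|>D/16\big)\le2\exp\Big(-c\min\Big\{\frac{D^2}{R\|T\|_2^2},\frac D{\|T\|}\Big\}\Big)\le2e^{-cD^2}.$$

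Take a union bound over a net with $\zeta=1/(16C_3^2)$. Since $L\le2D$, for large $D$ we have $|\operatorname{tr}(\rho\,g\cdot T)|\le1/(8R)$ throughout the net with high probability. Passing from a net point to a nearby $g$ changes this quantity by at most $2\zeta D\|\rho-I/D\|\|T\|\le1/(8R)$.

Hence for every $g\in G$,
$$\|\rho-g\cdot\sigma\|_1\|T\|\ge\operatorname{tr}\big((g\cdot\sigma-\rho)\,g\cdot T\big)=\|T\|_2^2-\operatorname{tr}(\rho\,g\cdot T)\ge\frac1{4R}.$$
Thus $\operatorname{dist}(\rho,\sigma)\ge\sqrt{D/R}/(4C_3)$.

*Part 2.* For fixed $g$ we have $\mathbb P(|\langle\psi,g\phi\rangle|>1/4)=(15/16)^{D-1}$. When $k\ge3$, the ratio $L/D$ tends to zero as $D\to\infty$. A union bound over a $1/4$-net completes the proof. ∎
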